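# Modular Koszul duality and formality from the quadratic relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both main theorems of Achar and Riche's *Modular perverse sheaves on flag varieties II*: Koszul self-duality and formality. Both follow from one uniqueness theorem, for deformed categories whose standard objects satisfy the quadratic relation of the Hecke algebra. Its hypotheses are checked by computations on $\mathbb P^1$.

## 1. Introduction

### The theorems

Let $G\supset B=TU$ be a connected complex reductive group and a Borel subgroup. Let $W$ be the Weyl group, with length function $|\cdot|$, and let $X=G/B=\bigsqcup X_w$. The accent $\check{\ }$ refers to the Langlands dual group. Let $\mathbb K$ be a finite extension of $\mathbb Q_\ell$, with ring of integers $\mathbb O$ and residue field $\mathbb F$. Let $\mathbb E$ be any of these three rings.

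Write $\{1\}$ for the shift in the Bruhat-constructible derived category $D^b_{(B)}(X,\mathbb E)$, and $\mathcal E_w$ for the indecomposable parity complexes. Put
$$D^{\rm mix}(X,\mathbb E)=K^b\mathrm{Parity}_{(B)}(X,\mathbb E),$$
with shift $[1]$ and Tate twist $\langle1\rangle=\{-1\}[1]$. Its standard, costandard and indecomposable tilting objects are $\Delta_w,\nabla_w,\mathcal T_w$. Their definitions are recalled in §3.

**Theorem A (self-duality).** *For every $\ell$ there is a triangulated equivalence $\kappa:D^{\rm mix}(X,\mathbb E)\to D^{\rm mix}(\check X,\mathbb E)$ with $\kappa\langle1\rangle\cong\{1\}\kappa$, $\kappa\{1\}\cong\langle1\rangle\kappa$, and*
$$\kappa\Delta_w\cong\check\Delta_{w^{-1}},\quad \kappa\nabla_w\cong\check\nabla_{w^{-1}},\quad \kappa\mathcal T_w\cong\check{\mathcal E}_{w^{-1}},\quad \kappa\mathcal E_w\cong\check{\mathcal T}_{w^{-1}}.$$

**Theorem B (formality).** *Let $\ell$ be good for $G$. Put $\mathcal E=\bigoplus\mathcal E_w$ and $\mathbf E=\operatorname{Hom}^\bullet(\mathcal E,\mathcal E)$, with zero differential. Then $D^b_{(B)}(X,\mathbb E)$ is equivalent to the derived category of finitely generated right dg-modules over $\mathbf E$.*

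### Earlier proofs

Achar and Riche [AR2] proved both theorems for good $\ell$. They extended the characteristic-zero dualities of [BGS, BY], and the formality theorem of [RSW] for $\ell>2\dim X+1$. Their proof rests on [AR1], which describes parity and tilting sheaves by Soergel modules, partly by reduction to characteristic zero.

The simplest later proof of Theorem A that I know is Makisumi's [Ma]. It constructs a monodromy action and wall-crossing functors on $D^{\rm mix}$, and it requires a reflection-faithful realization over a field of characteristic other than 2. Achar, Makisumi, Riche and Williamson [AMRW1, AMRW2] prove a stronger, monoidal duality for Kac–Moody groups, using free-monodromic convolution and the Elias–Williamson presentation. Riche and Vay [RV] extend that method to Coxeter groups.

### What is new

The new contribution is the proof, namely Theorem 1 and its application to three categories. Earlier proofs identify each side with a model of the Hecke category. We show instead that the quadratic relation forces Ringel's construction of tilting objects to give the same answer on both sides.

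This removes the need for Soergel's structure and endomorphism theorems, wall-crossing functors, diagrammatics, free-monodromic convolution, recollement in $D^{\rm mix}$, and the characteristic-zero case. No result of [AR1] or [AR2] is used. Beyond standard sheaf theory and homological algebra, we use only the basic facts (P1) and (P2) on parity complexes stated in §3.

Several ideas are borrowed. Comparing deformed highest weight categories in codimension one is a method of Soergel, Fiebig [Fi], Rouquier [Ro] and Losev [Lo], and Lemma 3 is a version of it. Modules with a generic $W$-decomposition appear in [Fi, Ab]. Lemma 4 is Ringel's construction [Ri]. The curved Rouquier complexes are those of Gorsky and Hogancamp [GH], and Hogancamp and Makisumi proposed using curvature for Koszul duality. The topological family is close to the one in [Ta], and Lemma 7 is a version of the logarithm of monodromy in [AR1].

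## 2. A uniqueness theorem

Flag varieties depend only on root systems, so we take $G$ simply connected and $\check G$ adjoint. Let $Y=X_*(T)=X^*(\check T)$ be the coroot lattice. A reflection $t$ has a positive root $\alpha_t$ and coroot $\check\alpha_t$. We use three base rings $R$:

* $S=\operatorname{Sym}_{\mathbb O}(\mathbb O\otimes Y)$, graded with $Y$ in degree 2, with $a_t=\check\alpha_t$;
* its ungraded completion $\widehat S$ at $S_+=(Y)$, with the same $a_t$;
* the completion $\Lambda$ of $\mathbb O[Y]$ at the augmentation ideal, with $a_t=e^{\check\alpha_t}-1$.

Each is a noetherian factorial ring, local or graded local, with residue field $\mathbb F$. Positive coroots are primitive in $Y$ and pairwise non-proportional. Hence the $(a_t)$ are distinct primes of height one.

We work with $R$-linear pretriangulated dg categories. Over $S$ they have an internal grading, with twist $(1)$; over the other rings, ignore twists. We write $\mathcal H(M,N)$ for the Hom complex, including all internal degrees, and $\operatorname{Hom},\operatorname{Ext}^1$ for its $H^0,H^1$. Tensor products are derived, and $M/a$ is the cone of multiplication by $a$. For an $R$-algebra $k$, the category $\mathcal D\otimes k$ is obtained by extending scalars in Hom complexes and adjoining cones.

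We use Nakayama's lemma in this form: a perfect complex $P$, with $P\otimes\mathbb F$ in degrees $[m,n]$, is represented by free modules in those degrees.

The *Bruhat graph* has an edge $x\to xt$, labelled $(a_t)$, whenever $xt>x$. A simple reflection $s$ defines two *moves* $w\mapsto w'$, each with an automorphism $\sigma$ of $R$:
$$\text{right move: } w'=ws,\ \sigma=s;\qquad\text{left move: } w'=sw,\ \sigma=\mathrm{id}.$$
Since $s$ permutes the positive roots other than $\alpha_s$, a move takes each edge $x\to y$ with $y\ne x'$ to an edge $x'\to y'$, and applies $\sigma$ to its label. The label of the edge joining $w$ and $w'$ is fixed by $\sigma$.

**Definition.** A *Hecke family* over $R$ is a category $\mathcal D$ with objects $\Delta_w,\nabla_w$, and an $R$-linear dg functor $V$ to complexes of $R$-modules, satisfying the following.

**(H1)** The $\Delta_w$ generate $\mathcal D$ under cones, shifts and twists. The complex $\mathcal H(\Delta_x,\Delta_y)$ is perfect, vanishes unless $x\le y$, and is $R$ for $x=y$. Moreover,
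$$\mathcal H(\Delta_x,\nabla_y)\simeq\delta_{xy}R,\qquad \mathcal H(\nabla_x,\nabla_y)\otimes\mathbb F\simeq\mathcal H(\Delta_y,\Delta_x)\otimes\mathbb F.$$

**(H2)** $V\Delta_w\simeq R(-|w|)$.

**(H3)** Either for every right move or for every left move, there is a $\sigma$-semilinear dg endofunctor $F$ with these properties. On the homotopy category of $\mathcal D\otimes\mathbb F$, it is fully faithful and $VF\cong V(-1)$. For each edge $w\to w'$, with label $(a)$, we have $F\Delta_w\cong\Delta_{w'}$ and a triangle
$$F\Delta_{w'}\to\Delta_w\to(\Delta_{w'}/a)(1)\to.$$
This triangle is the quadratic relation.

**Theorem 1.** *Any two Hecke families over $R$ are equivalent, by an $R$-linear dg equivalence that respects twists, the $\Delta_w$ and the $\nabla_w$. The same holds for families over $\widehat S$ and $\Lambda$, if these rings are identified by an isomorphism matching the ideals $(a_t)$.*

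### Towers

List $W$ as $w_1,\dots,w_n$ by decreasing length. Given $M$, construct $0=M_0\to M_1\to\dots\to M_n\to M$ by taking $M_i/M_{i-1}\to M/M_{i-1}$ to be the evaluation map from
$$\Delta_{w_i}\otimes P_i,\qquad P_i=\mathcal H(\Delta_{w_i},M/M_{i-1}).$$
Then $\mathcal H(\Delta_{w_j},M/M_i)=0$ for $j\le i$. This construction does not use generation. So, when Hom complexes are perfect, generation amounts to saying that an object right orthogonal to all $\Delta_w$ is zero.

In a Hecke family, $M_n=M$ and $P_i=\mathcal H(M,\nabla_{w_i})^\vee$. The tower of $\nabla_y$ begins with $\Delta_y$, so the $\nabla_y$ also generate. By (H1) and Nakayama they form an exceptional collection. Hence $M$ is also an iterated extension of the objects $\nabla_x\otimes\mathcal H(\Delta_x,M)$, one for each $x$.

Call $M$ *$\Delta$-filtered* if every $\mathcal H(M,\nabla_w)$ is free in degree 0. Call it *tilting* if every $\mathcal H(\Delta_w,M)$ is too. The two towers show that Hom complexes between tilting objects are free in degree 0.

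### Step 1: a recursion

Put
$$C(M,N)=\operatorname{cone}\big(\mathcal H(M,N)\to \operatorname{RHom}_R(VM,VN)\big).$$
Write $\mathcal H(x,y)$ and $C(x,y)$ for the values on $(\Delta_x,\Delta_y)$. The next proof follows the recursion for Kazhdan–Lusztig $R$-polynomials. Twists play no role in it.

**Lemma 2.**

(a) *$C(x,y)\otimes\mathbb F$ lies in degrees $\ge0$. Hence so does $\mathcal H(x,y)\otimes\mathbb F$.*

(b) *Let $x\ne y$ and let $\mathfrak p$ be a prime of height one. Then $\mathcal H(x,y)_{\mathfrak p}$ is $(R_{\mathfrak p}/\mathfrak p)[-1]$ if there is an edge $x\to y$ labelled $\mathfrak p$, and is zero otherwise.*

*Proof.* Both claims are immediate unless $x<y$. Induct on $2|y|-|x|$, and choose a move with $y'<y$.

By Nakayama, $F$ is fully faithful, so it identifies $\mathcal H(M,N)_{\mathfrak p}$ semilinearly with $\mathcal H(FM,FN)_{\sigma\mathfrak p}$. Also $C(M,N)\otimes\mathbb F\simeq C(FM,FN)\otimes\mathbb F$, since over a field a cone is determined by the map on cohomology.

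If $x'<x$, both claims follow from those for $(x',y')$.

If $x'>x$, then $F\Delta_x=\Delta_{x'}$. Let $(a)$ label $y'\to y$. The quadratic relation gives a triangle
$$\mathcal H(F\Delta_x,F\Delta_y)\to\mathcal H(x',y')\to\mathcal H(x',y)/a\to,$$
and likewise for $C$. As $a$ vanishes in $\mathbb F$, the complex $C(x,y)\otimes\mathbb F$ is an extension of the reductions of $C(x',y')$, $C(x',y)$ and $C(x',y)[-1]$. This proves (a).

If $\mathfrak p\ne(a)$, the third term vanishes at $\sigma\mathfrak p$, and (b) follows from the case $(x',y')$.

If $\mathfrak p=(a)$, the only edge labelled $\mathfrak p$ that meets $\{y',y\}$ is $y'\to y$. Since $x'\ne y'$, induction gives $\mathcal H(x',y')_{\mathfrak p}=0$. It also gives $\mathcal H(x',y)_{\mathfrak p}=0$ unless $x'=y$, when this complex is $R_{\mathfrak p}$. The triangle now gives (b). ∎

### Step 2: lattices

Let $Q=\operatorname{Frac}R$. If $M$ is $\Delta$-filtered, $VM$ is a free module $L(M)$ in degree 0. By Lemma 2(b), the tower of $M$ splits canonically over $Q$. This gives a decomposition
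$$L(M)_Q=\bigoplus_w L(M)^w.$$
We call $L(M)$, with this decomposition, the *lattice* of $M$.

**Lemma 3.** *Let $M,N$ be $\Delta$-filtered, and put $L=L(N)$.*

(a) *$V$ identifies $\operatorname{Hom}(M,N)$ with the $R$-linear maps $L(M)\to L(N)$ that respect the decompositions.*

(b) *Suppose $N$ involves no $\Delta_x$ with $x\le w$. Then $V$ embeds $\operatorname{Ext}^1(\Delta_w,N)$ in $L_Q/L$. The image consists of the classes of those $v$ such that, for every prime $\mathfrak p$ of height one,*
$$v\in\begin{cases}L_{\mathfrak p}+a_t^{-1}(L_{\mathfrak p}\cap L^{wt})&\text{if }\mathfrak p=(a_t),\\ L_{\mathfrak p}&\text{if $\mathfrak p$ is not a label.}\end{cases}$$

(c) *In the setting of (b), let $P$ be free of finite rank. Let $N\to N_\gamma\to\Delta_w\otimes P$ be the extension with class $\gamma:P\to\operatorname{Ext}^1(\Delta_w,N)$. Then*
$$L(N_\gamma)=\{(v,p)\in L_Q\oplus P: v\bmod L=\gamma(p)\},$$
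*with $w$-component $P_Q$ and with the other components those of $L$.*

In (b) and (c) we have suppressed the twist in $V\Delta_w=R(-|w|)$. With it restored, the identifications preserve internal degrees.

*Proof.* By Lemma 2(a), $C(M,N)$ is represented by free modules $C^0\to C^1\to\cdots$. The map from $\operatorname{Hom}_R(L(M),L(N))$ to $C(M,N)$ is thus given by a homomorphism $u$ into $C^0$. For any $R$-module $A$, the long exact sequence gives
$$H^0(\mathcal H(M,N)\otimes A)=\ker(u\otimes A).\tag{1}$$
Since $C^0$ is free, membership in this kernel can be tested after any embedding $A\subset A'$. The embedding $R\subset Q$ gives (a).

In (b), $\mathcal H(\Delta_w,N)\otimes Q=0$. Therefore
$$\operatorname{Ext}^1(\Delta_w,N)=H^0(\mathcal H(\Delta_w,N)\otimes Q/R),$$
which (1) embeds in $L_Q/L$. Using $Q/R\subset\bigoplus_{\mathfrak p}Q/R_{\mathfrak p}$, we may compute the image separately at each prime $\mathfrak p$ of height one.

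If $\mathfrak p$ is not a label, the localized Ext group is zero. Let $\mathfrak p=(a_t)$. By Lemma 2(b), over $R_{\mathfrak p}$ we have $N\cong\Delta_{wt}^{\oplus m}\oplus N_1$, where $N_1$ involves neither $\Delta_w$ nor $\Delta_{wt}$, and $\mathcal H(\Delta_w,N_1)=0$. The first summand has lattice $L_{\mathfrak p}\cap L^{wt}$. If $m>0$, then $wt>w$. In that case $\operatorname{Ext}^1(\Delta_w,\Delta_{wt})_{\mathfrak p}$ is a submodule of $Q/R_{\mathfrak p}$ of length one, so it equals $a_t^{-1}R_{\mathfrak p}/R_{\mathfrak p}$. This proves (b).

For (c), represent $\gamma$ by a cocycle and write it as $dh$ over $Q$. Then $h$ modulo $R$ represents $\gamma$ under the identification above, and $(-h,1):\Delta_w\otimes P\to N_\gamma$ is the splitting over $Q$. Applying $V$ gives the formula. ∎

### Step 3: tilting objects

Fix $y=w_k$ and put $M_k=\Delta_y$. For $i>k$, choose a finite-rank free module $P_i$ surjecting onto $\operatorname{Ext}^1(\Delta_{w_i},M_{i-1})$. Let $M_i$ be the resulting extension of $\Delta_{w_i}\otimes P_i$ by $M_{i-1}$. Put $\mathsf T_y=M_n$.

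**Lemma 4.** *$\mathsf T=\mathsf T_y$ is tilting.*

*Proof.* Step $i$ kills $\operatorname{Ext}^1(\Delta_{w_i},-)$, and later steps do not change $\mathcal H(\Delta_{w_i},-)$. So $\operatorname{Ext}^1(\Delta_w,\mathsf T)=0$ for all $w$.

Assume inductively that $\mathcal H(\Delta_x,\mathsf T)$ is free in degree 0 for $x>w$. The complex $\mathcal H(\mathsf T,\nabla_w)$ is free in degree 0. It is also an iterated extension of $\mathcal H(\Delta_w,\mathsf T)^\vee$ and the complexes
$$\mathcal H(\nabla_x,\nabla_w)\otimes\mathcal H(\Delta_x,\mathsf T)^\vee,\qquad x>w.$$
The reductions of the latter to $\mathbb F$ lie in degrees $\ge0$, by (H1) and Lemma 2(a). Hence $\mathcal H(\Delta_w,\mathsf T)^\vee\otimes\mathbb F$ lies in degrees $\ge-1$.

Together with Lemma 2(a), this shows that $\mathcal H(\Delta_w,\mathsf T)$ is represented by free modules in degrees 0 and 1. Its $H^1$ vanishes, so it is free in degree 0. ∎

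*Proof of Theorem 1.* Carry out the construction in both families at once. Suppose the two objects $M_{i-1}$ have isomorphic lattices. Lemma 3(b) identifies their groups $\operatorname{Ext}^1(\Delta_{w_i},M_{i-1})$, so we can choose the same surjection in both. By Lemma 3(c), the two objects $M_i$ then have isomorphic lattices. These descriptions depend only on $R$ and the ideals $(a_t)$.

By Lemma 3(a), the objects $\mathsf T_y$ have the same morphisms and compositions in both families. By Lemma 4, their Hom complexes have cohomology only in degree 0. Truncation therefore shows that the dg subcategories they form are quasi-equivalent. The $\mathsf T_y$ generate, so the two families are equivalent.

The objects $\mathsf T_{w_j}$ with $j>i$ generate the same subcategory as the $\Delta_{w_j}$ with $j>i$. The object $\Delta_{w_i}$ is the projection of $\mathsf T_{w_i}$ to the left orthogonal of that subcategory, so it is preserved. Finally, $\nabla_y$ is determined by the complexes $\mathcal H(\Delta_x,\nabla_y)$. ∎

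## 3. Self-duality

### Parity complexes

For a parity complex $E$, define its stalk and costalk at $w$ by
$$E|_w=H^\bullet(X_w,i_w^*E)\{-|w|\},\qquad E|^!_w=H^\bullet(X_w,i_w^!E)\{-|w|\}.$$
They are graded free modules over the coefficient ring. For $B$-equivariant complexes we use equivariant cohomology, and they are free over $H_B^\bullet(\mathrm{pt})$. The following facts hold in both settings.

**(P1)** $\operatorname{Hom}^\bullet(E,E')$ has a natural filtration with subquotients $\operatorname{Hom}(E|_w,E'|^!_w)$ [JMW, Proposition 2.6 and its proof]. Consequently it commutes with extension of scalars from $\mathbb O$ to $\mathbb E$, and forgetting equivariance kills the augmentation ideal of $H^\bullet_B(\mathrm{pt})$.

**(P2)** Parity complexes form a Krull–Schmidt category with indecomposables $\mathcal E_w\{m\}$. It is stable under Verdier duality and under convolution $\star$ on the right with equivariant parity complexes [JMW, Theorems 2.12, 4.6, 4.8].

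Here $E\star\mathcal E_s=\pi_s^*\pi_{s*}E\{1\}$, where $\pi_s:X\to G/P_s$ is the usual $\mathbb P^1$-bundle. By (P2), each $\mathcal E_w$ with $w\ne e$ is a summand of such an object.

On complexes of parity complexes, take stalks and costalks termwise. An object is *standard* of type $w$ if its stalk is the base ring at $w$ and zero elsewhere, up to homotopy. *Costandard* objects are defined using costalks.

A tilting object of $D^{\rm mix}$ is an iterated extension of Tate twists of standard objects, and also of costandard objects. The object $\mathcal T_w$ is the indecomposable one supported on $\overline{X_w}$ with stalk $\mathbb E$ at $w$. These are the objects of [AR2]. Their existence will be part of the proof.

A weight $\lambda$ acts on every object through its Chern class; call this action $\lambda^r$. On equivariant objects it also acts through $H^2_B(\mathrm{pt})$; call this $\lambda^l$. In $E\star E'$, the action $\lambda^r$ on $E$ equals the action $\lambda^l$ on $E'$. Over $X_w$, the action $\lambda^r$ is $(w\lambda)^l$ in the equivariant setting and zero otherwise.

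### Two deformations

Let $\mathcal D^{\rm eq}$ consist of bounded complexes of $\check B$-equivariant parity $\mathbb O$-complexes on $\check X$. It is linear over $H^\bullet_{\check B}(\mathrm{pt})=S$, with twist $(1)=\{1\}$.

For the second deformation, give a map $M\to N[n]\{m\}$ bidegree $(n,m)$. Give $Y\subset S$ bidegree $(2,-2)$. With $\varpi_i$ the fundamental weights, put
$$\omega=\sum_i\varpi_i\otimes\check\alpha_i.$$
This tensor is $W$-invariant. An object of $\mathcal D^{\rm cur}$ is a bounded $\mathbb Z$-graded object $M$ of $\mathrm{Parity}_{(B)}(X,\mathbb O)$, together with
$$d\in\operatorname{End}^{\bullet,\bullet}(M)\otimes S\quad\text{of bidegree }(1,0),\qquad d^2=\omega^r.$$
Morphisms of degree $n$ are the elements of $\operatorname{Hom}^{\bullet,\bullet}(M,N)\otimes S$ of bidegree $(n,0)$. Their differential is the graded commutator with $d$, which squares to zero because $\omega^r$ is central. Cones are given by the usual formula. The twist is $(1)=\langle1\rangle$.

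Since $\omega^r$ vanishes on each cell, stalks and costalks are ordinary complexes of free $S$-modules. In both categories, (P1) shows that
$$\mathcal H(M,N)\ \text{ is filtered with subquotients }\ \operatorname{Hom}_S(M|_w,N|^!_w).\tag{2}$$

**Proposition 5.** *$\mathcal D^{\rm cur}$ is a Hecke family over $S$, using right moves. After reindexing by $w\mapsto w^{-1}$, so is $\mathcal D^{\rm eq}$, using left moves. Their extensions of scalars to $\mathbb E$ are $D^{\rm mix}(X,\mathbb E)$ and $D^{\rm mix}(\check X,\mathbb E)$.*

*Proof.* We treat both together, reading $\check G$ for $G$ in the equivariant case. Fix a simple reflection $s$. Put $c=\check\alpha_s\in S$ in the curved case and $c=0$ in the equivariant case.

*The functors.* Let $\delta=\mathcal E_e$. Let $\varepsilon:\mathcal E_s\to\delta\{1\}$ and $\eta:\delta\{-1\}\to\mathcal E_s$ be the restriction and Gysin maps of a point in $\mathbb P^1$, signed so that $\varepsilon\eta=\alpha_s$. On $\delta\oplus\mathcal E_s$ we have
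$$\lambda^l-(s\lambda)^r=\langle\lambda,\check\alpha_s\rangle(\varepsilon\eta+\eta\varepsilon).\tag{3}$$
On $\mathcal E_s$ this is an identity in $H^2_T(\mathbb P^1)$, checked at the two fixed points. Define
$$K=\big(\mathcal E_s\oplus\delta\{1\}[-1],\ \varepsilon-c\eta\big),\qquad K^-=\big(\delta\{-1\}[1]\oplus\mathcal E_s,\ \eta-c\varepsilon\big).$$
Both differentials square to $-c(\varepsilon\eta+\eta\varepsilon)$.

In the equivariant case, put $FM=M\star K$ and $F^-M=M\star K^-$. These functors are $S$-linear.

In the curved case, (3) shows that the total differential on either convolution squares to
$$\sum_i(s\varpi_i)^r\otimes\check\alpha_i=\sum_i\varpi_i^r\otimes s\check\alpha_i.$$
Applying $s$ to the coefficients in $S$ restores the curvature $\omega^r$. This defines $s$-semilinear functors $F,F^-$.

*They are inverse modulo $S_+$.* When $c=0$, both $K\star K^-$ and $K^-\star K$ have the form
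$$\mathcal E_s\{-1\}\to(\mathcal E_s\star\mathcal E_s)\oplus\delta\to\mathcal E_s\{1\}.$$
Here $\mathcal E_s\star\mathcal E_s\cong\mathcal E_s\{1\}\oplus\mathcal E_s\{-1\}$ is the direct image of a shifted constant sheaf along a $\mathbb P^1$-bundle. The maps into and out of it are Gysin and restriction maps of sections, so they split. By Krull–Schmidt, the complex is homotopy equivalent to $\delta$.

*Axiom (H1).* Let $M$ be standard of type $w<ws$. We claim that $FM$ is standard of type $ws$. By Nakayama we may work modulo $S_+$.

For $x<xs$, consider a fibre of $\pi_s$ consisting of a point of $X_x$ and an affine line in $X_{xs}$. Up to shift, both stalks of $M\star\mathcal E_s$ are the cohomology of $M$ on this fibre. By parity, restriction to the point is termwise surjective, with kernel a shift of $M|_{xs}\simeq0$. Hence
$$(FM)|_x\simeq0,\qquad (FM)|_{xs}\simeq M|_x,$$
proving the claim. By Verdier duality, $F^-$ does the same for costandard objects.

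Starting from $\delta$, we obtain standard objects $\Delta_w$ and costandard objects $\nabla_w$, with all terms supported on $\overline{X_w}$. By (2),
$$\mathcal H(\Delta_w,M)\simeq M|^!_w,\qquad\mathcal H(M,\nabla_w)\simeq(M|_w)^\vee.\tag{4}$$
This gives the conditions on $\mathcal H(\Delta_x,-)$ in (H1). An object with zero costalks is zero by (2), so the $\Delta_w$ generate. The towers show that standard and costandard objects are unique. More generally, an object $M$ with stalks only at $w$ is $\Delta_w\otimes M|_w$.

The same arguments apply to $D^{\rm mix}$ over $\mathbb E$. With (P1), they prove the last assertion of the proposition. Verdier duality over $\mathbb F$ then gives the last condition in (H1).

*The quadratic relation.* There is a closed map $K\to K^-$ given by the identity on $\mathcal E_s$ and by $-c$ on the copies of $\delta$. Cancel that identity in the cone of $FM\to F^-M$. What remains is
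$$M\{-1\}[1]\ \rightleftarrows\ M\{1\},$$
with rightward map $\pm\alpha_s^r$ and leftward map $\pm c$.

Take $M=\Delta_{ws}$, where $w<ws$. Then $F^-M$ is standard of type $w$, since this holds modulo $S_+$. The cone has a stalk only at $ws$. In the curved case the rightward map vanishes there, leaving $(S/\check\alpha_s)(1)$. In the equivariant case the leftward map vanishes, leaving $(S/w\check\alpha_s)(1)$.

The ideals $(\check\alpha_s)$ and $(w\check\alpha_s)$ label the edges $w\to ws$ and $w^{-1}\to sw^{-1}$, respectively. So in each case we have the triangle of (H3).

*The functor $V$.* In the equivariant case, apply $H^\bullet_{\check B}(\check X,-)$ termwise. For $N=\pi_{s*}E$, the natural triangle
$$N\to\pi_{s*}\pi_s^*N\to N\{-2\}\to$$
is split by the counit, which is the map induced by $\varepsilon$. Thus $V(E\star\mathcal E_s)\to V(E)\{1\}$ is surjective, with kernel naturally $V(E)\{-1\}$. Hence $VF\simeq V(-1)$.

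In the curved case, apply termwise the functor
$$V(E)=\operatorname{im}(E|^!_e\to E|_e).$$
It sends $\delta$ to $\mathbb O$. It kills pullbacks along each $\pi_s$, because $\pi_s$ is locally a product and $H^\bullet_{\{0\}}(\mathbb C)\to H^\bullet(\{0\})$ is zero. So it kills $\mathcal E_w$ for $w\ne e$, and its values are free. It also kills $\omega^r$. Therefore $V$ takes curved complexes to ordinary complexes, and $VFM$ is $VM\{1\}[-1]=VM(-1)$ with scalars twisted by $s$.

In both cases this completes (H3), and (H2) follows by induction from $V\delta=S$. ∎

### Proof of Theorem A

Theorem 1 gives $\mathcal D^{\rm cur}\simeq\mathcal D^{\rm eq}$. Extend scalars to $\mathbb E$ to obtain $\kappa$. It has the stated values on $\Delta_w$ and $\nabla_w$. It commutes with $[1]$ and turns $\langle1\rangle$ into $\{1\}$, so it also turns $\{1\}$ into $\langle1\rangle$.

By (4), $\kappa$ exchanges the following two conditions on an object $M$:

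1. all stalks and costalks of $M$ are direct sums of objects $\mathbb E\langle m\rangle$;
2. all stalks and costalks of $M$ are direct sums of objects $\mathbb E\{m\}$.

By the towers, condition 1 says that $M$ is tilting. Such objects are perverse, since $\Delta_w$ and $\nabla_w$ are perverse by (4), Lemma 2(a) and (H1).

Condition 2 says that $M$ is isomorphic to a parity complex in degree 0. One direction is clear. Conversely, condition 2 and the filtration (2) give
$$\operatorname{Hom}_{D^{\rm mix}}(E,M[n])=\operatorname{Hom}_{D^{\rm mix}}(M,E[n])=0$$
for every parity complex $E$ and every $n\ne0$. If the top term $M^b$ has $b>0$, the map $M^b[-b]\to M$ is therefore null-homotopic. So the last differential splits, and $M^b$ can be cancelled. Dually, we can cancel the terms in negative degrees.

Thus $\kappa$ exchanges tilting objects and parity complexes. It preserves indecomposability. By (4), it matches supports under $w\mapsto w^{-1}$ and preserves the normalization on the open cell of the support. This gives the remaining two isomorphisms, together with the existence and uniqueness of $\mathcal T_w$. ∎

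## 4. Formality

We now deform the ordinary derived category. Let $q:G/U\to X$ be the usual $T$-torsor, and identify $\pi_1(T)=Y$. A *twisted sheaf* on $X$ is a sheaf of $\Lambda$-modules on $G/U$ that is locally constant along the fibres of $q$, with $y\in Y$ having monodromy $e^y$. The same definition applies to any space over $X$.

A local section of $q$ identifies twisted sheaves with ordinary sheaves of $\Lambda$-modules. Thus the usual derived operations extend to twisted sheaves. So do their compatibilities with constructibility and change of scalars [KS], since $\Lambda$ is noetherian of finite global dimension.

Let $\mathcal D^{\rm top}$ be the derived dg category of twisted complexes that are constant, with perfect stalk, on each Bruhat cell. Then $\mathcal D^{\rm top}\otimes\mathbb E$ is $D^b_{(B)}(X,\mathbb E)$.

**Proposition 6.** *$\mathcal D^{\rm top}$ is a Hecke family over $\Lambda$, using right moves.*

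*Proof.* Put $\Delta_w=i_{w!}\Lambda[|w|]$ and $\nabla_w=i_{w*}\Lambda[|w|]$. Axiom (H1) follows from adjunction, the cell filtration and Verdier duality over $\mathbb F$.

*The functors.* Let $\Omega\subset X\times X$ be the variety of pairs in relative position $s$, with projections $p_1,p_2$. The pullbacks of $q$ along $p_1$ and $p_2$ are both $G/(U\cap\dot sU\dot s^{-1})$, with $T$-actions differing by $s$. Twisting scalars by $s$ therefore defines semilinear functors
$$F=p_{2!}p_1^*[1],\qquad F^-=p_{2*}p_1^*[1].$$
They preserve Bruhat constructibility by $U$-equivariance.

Over $\mathbb F$ these are the usual Radon transforms $-\star\Delta_s$ and $-\star\nabla_s$ [BBM, §2.2]. They are mutually inverse, because the constant sheaf on $\mathbb P^1$ minus two points, extended by $!$ at one and by $*$ at the other, has no cohomology.

For $w<ws$, the map $p_2:p_1^{-1}(X_w)\to X_{ws}$ is an isomorphism. Hence $F\Delta_w\cong\Delta_{ws}$. Nakayama's lemma on stalks then gives $F^-\Delta_{ws}\cong\Delta_w$.

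*The quadratic relation.* Let $j:\Omega\to\overline\Omega$ be the inclusion in the closure. Its complement is the diagonal. Since $\overline\Omega$ is proper, the cone of $FM\to F^-M$ is the restriction of $j_*p_1^*M[1]$ to the diagonal.

Locally near the diagonal, $\Omega$ is a product of an open subset of $X$, via $p_1$, and a punctured disc. The $SL_2$ identity
$$\begin{pmatrix}1&0\\z&1\end{pmatrix}\in U\dot s\,\check\alpha_s(z)U$$
shows that the local trivializations of the two torsors differ by a map to $T$ that winds by $\pm\check\alpha_s$ around the puncture. Thus $p_1^*M$ is locally the external product of $M$, with scalars twisted by $s$, and a rank-one local system with monodromy $e^{\pm\check\alpha_s}$.

That local system has cohomology $(\Lambda/a_s)[-1]$. For $M=\Delta_{ws}$, the cone therefore has stalks only on $X_{ws}$, and is $\Delta_{ws}/a_s$.

*The functor $V$.* Let $\chi_i:U^-\to\mathbb C$ be the simple-root coordinates on the abelianization of the opposite unipotent group. The torsor $q$ is trivial over $U^-B/B$. Put
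$$Z=\{uB: u\in U^-,\ \chi_i(u)\in\mathbb R_{\ge0}\text{ for all }i\},\qquad V=R\Gamma_c(Z,-).$$
Since $Z$ is semialgebraic, $V$ has perfect values. Clearly $V\Delta_e=\Lambda$.

Each fibre of $\pi_s$ meets $Z$ in a closed half-line or not at all. A closed half-line has no compactly supported cohomology. So, over $\mathbb F$, we have $V\pi_s^*=0$. The natural triangle
$$M\to FM\to\pi_s^*\pi_{s*}M[1]\to$$
now gives $VF\cong V$ over $\mathbb F$. This completes (H3), and (H2) follows by Nakayama. ∎

The hypothesis on $\ell$ enters only in the next lemma.

**Lemma 7.** *If $\ell$ is good, there is an isomorphism of augmented $\mathbb O$-algebras $\phi:\widehat S\to\Lambda$ that matches the ideals $(a_t)$.*

*Proof.* Let $I\subset\Lambda$ be the augmentation ideal. Any linear section $\phi$ of $I\to I/I^2=\mathbb O\otimes Y$ extends to an isomorphism of power series rings. We may assume the root system is irreducible.

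In type $A_{n-1}$, take the basis $y_i=\epsilon_i-\epsilon_n$ of $Y$ and put $\phi(y_i)=e^{y_i}-1$. The coroots are $\pm y_i$ and $y_i-y_j$, and $\phi(y_i-y_j)=e^{y_j}(e^{y_i-y_j}-1)$. So the ideals match.

In the other types $\ell$ is odd, and there is a $W$-equivariant section. In types $B,C,D$, take
$$\phi(\epsilon_i)=\tfrac14(e^{2\epsilon_i}-e^{-2\epsilon_i}).$$
In the exceptional types, the Coxeter number $h$ has only bad prime factors. Take
$$\phi(y)=\frac1{2h}\sum_{\beta\text{ a root}}\langle\beta,y\rangle(e^{\check\beta}-1).$$
This is a section because the $W$-equivariant operator $y\mapsto\sum_\beta\langle\beta,y\rangle\check\beta$ is a scalar with trace $2h\cdot\operatorname{rank}Y$.

By equivariance, $2\phi(\check\alpha_t)=\phi(\check\alpha_t)-t\phi(\check\alpha_t)$. This is divisible by $e^{\check\alpha_t}-1$, since every $e^y-e^{ty}$ is. Comparing linear terms shows that the quotient is a unit. ∎

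### Proof of Theorem B

Extend scalars in $\mathcal D^{\rm cur}$ to $\widehat S$ and forget the internal grading. The result is a Hecke family. By Theorem 1, Proposition 6 and Lemma 7, it is equivalent to $\mathcal D^{\rm top}$.

Now extend scalars to $\mathbb E$. We find that $D^b_{(B)}(X,\mathbb E)$ is the triangulated hull of the dg category of bounded complexes of parity complexes, with Hom complexes
$$\bigoplus_j\operatorname{Hom}^\bullet(M,N\langle j\rangle).$$
In this category $\langle1\rangle\cong\mathrm{id}$, so $\{1\}\cong[1]$ and the $\mathcal E_w$ generate. The endomorphism dg algebra of $\mathcal E$ is
$$\bigoplus_m\operatorname{Hom}(\mathcal E,\mathcal E\{m\})[-m],$$
and its differential is zero because $\mathcal E$ is a one-term complex. This algebra is $\mathbf E$. (A convention-dependent sign $(-1)^{mm'}$ in the product is removed by rescaling degree $m$ by $(-1)^{m(m-1)/2}$.)

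Thus $D^b_{(B)}(X,\mathbb E)$ is the triangulated subcategory of $D(\mathbf E)$ generated by the summands $\operatorname{Hom}^\bullet(\mathcal E,\mathcal E_w)$ of $\mathbf E$. Its objects are represented by finitely generated, homotopically projective dg-modules.

It remains to show that every dg-module $N$ with finitely generated cohomology lies in this subcategory. The complexes $\mathcal H(\Delta_w,N)$ are perfect over $\mathbb E$, so we can form the tower of $N$. The final quotient is right orthogonal to all $\Delta_w$, hence to $\mathbf E$, and is therefore acyclic. So $N$ lies in the subcategory. ∎

**Remark.** The proof also gives the degrading functor $\mu:D^{\rm mix}(X,\mathbb E)\to D^b_{(B)}(X,\mathbb E)$ of [AR2], with $\bigoplus_j\operatorname{Hom}(M,N\langle j\rangle)\cong\operatorname{Hom}(\mu M,\mu N)$. Both $\kappa$ and $\mu$ are compatible with extension of scalars from $\mathbb O$ by construction.
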